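\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}
\newtheorem{remark}{Remark}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\ALG}{\mathsf{ALG}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\BB}{\textsc{StarBB}}

\title{Online Matching with Stochastic Rewards and Patience\\
from a Single Price Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brubach, Grammel, Ma, and Srinivasan showed that a $\kappa$-approximate method
for offering items to one customer yields competitive algorithms for online
matching with stochastic rewards and patience. Their framework covers four
combinations of weights and arrival models, with ratios $\kappa/2$ and
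$(1-1/e)\kappa$. We give a short proof of all four guarantees that needs no linear
program. It rests on one lemma: for any item prices, the offline optimum is at
most the sum of the prices plus the surpluses obtainable from the customers one at
a time. The ratios that come out are $\kappa/(1+\kappa)$ and $1-e^{-\kappa}$, which
match the original ones at $\kappa=1$ and exceed them for $0<\kappa<1$. We also
shorten the analysis of their $1/2$-approximation for a customer of unknown
patience to a count of repeated offers.
\end{abstract}

\section{Introduction}

A seller with one copy of each of several items meets customers one after another.
Each customer looks at offers in sequence until they buy something or lose
patience. The seller must decide how to rank items for the present customer, and
also which items to save for later ones. This extension of online bipartite
matching \citep{KVV} goes back to \citet{Bansal} and \citet{MP}.

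\textbf{Description of the decoupling framework.}
The main result of \citet{BGMS} is that a solution to the ranking problem for one
customer, used as a black box, suffices for the whole problem. From a
$\kappa$-approximate black box they obtain the four guarantees in the middle
column of Table~\ref{tab:results} (their Section~1.1.1 and Theorems~1--4).

\textbf{Description of the original proof.}
For adversarial arrivals, they add exponentially many constraints to the standard
LP, show that it still bounds the optimum, and charge the sales of a greedy
algorithm to an LP solution. For stochastic arrivals, they use a second LP with a
variable for each ranking. It is solved by the ellipsoid method if $\kappa=1$, and
otherwise to within a factor $\kappa-\epsilon$ by the multiplicative-weights
framework of \citet{CSL}. Three rounding analyses complete the proof.

\subsection{Our Contributions}

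\begin{table}[t]
\centering
\begin{tabular}{lccl}
\toprule
Arrivals and weights & \citet{BGMS} & This paper & \\
\midrule
Adversarial, vertex weights    & $\kappa/2$      & $\kappa/(1+\kappa)$ & Theorem~\ref{thm:adv}\\
Non-stationary, edge weights   & $\kappa/2$      & $\kappa/(1+\kappa)$ & Theorem~\ref{thm:prophet}\\
IID, edge weights              & $(1-1/e)\kappa$ & $1-e^{-\kappa}$     & Theorem~\ref{thm:iid}\\
Non-stationary, vertex weights & $(1-1/e)\kappa$ & $1-e^{-\kappa}$     & Theorem~\ref{thm:vw}\\
\bottomrule
\end{tabular}
\caption{Competitive ratios from a $\kappa$-approximate black box. For
$\kappa\in(0,1]$ we have $\kappa/(1+\kappa)\ge\kappa/2$, and
$1-e^{-\kappa}\ge(1-1/e)\kappa$ by concavity.}
\label{tab:results}
\end{table}

\subsubsection{One lemma for the whole framework.}
We replace both LPs by Lemma~\ref{lem:price}, which bounds the optimum in terms of
arbitrary item prices. We use it in four ways.
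\begin{enumerate}
\item For adversarial arrivals, we price the items that greedy sells at their
weights, and all others at zero (Section~\ref{sec:adv}).
\item For non-stationary arrivals, we compute prices in one backward pass and
apply the lemma at the end of the pass (Section~\ref{sec:prophet}).
\item For IID arrivals, we apply the lemma at every step of the same pass
(Section~\ref{sec:iid}).
\item For vertex weights, we repeatedly average in new answers of the black box,
and the lemma bounds the progress of each round (Section~\ref{sec:vw}).
\end{enumerate}
Theorem~\ref{thm:adv} concerns the original greedy algorithm. For stochastic
arrivals we keep the model, black box, and benchmark but change the algorithms,
and this is what removes the LP solvers. The algorithms remain polynomial-time,
and the proofs invoke no outside result.

\subsubsection{A short analysis for unknown patience.}
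\citet[Theorem~6]{BGMS} supply a black box with $\kappa=1/2$ for an arbitrary
patience distribution. Its analysis bounds a product of conditional probabilities
and then proves an algebraic inequality by induction. We observe instead that an
item drawn by their algorithm is drawn again at most once in expectation
(Section~\ref{sec:star}). With this black box, our theorems raise their ratios
$1/4$ and $0.316$ to $1/3$ and $1-e^{-1/2}\approx0.393$.

\section{Further Related Work}

\textbf{Other proofs of these guarantees.}
\citet{BMRgreedy} extend the greedy guarantee to general probing constraints, and
\citet{BMRprophet} independently obtain $1/2$ and $1-1/e$ for stochastic arrivals.
The latter work again uses a configuration LP and the ellipsoid method. The
closest proof for adversarial arrivals is that of \citet[Section~4.3]{NU}, who
treat known patience with an exact single-customer solver. They too avoid an LP,
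by constructing certificate variables and verifying a covering condition for each
resource. Our proof needs no per-resource accounting. It also never runs greedy
and the benchmark together: Lemma~\ref{lem:price} holds for all prices, so it
applies to each realization of greedy as it stands.

\textbf{Prices and greedy algorithms.}
Lemma~\ref{lem:price} is weak duality for the policy LP of \citet{BGMS}, proved
directly. Splitting value into price and surplus is standard for posted prices
\citep[e.g.,][]{FGL}, and conditioning on the outcomes of other arrivals is in the
spirit of \citet{GU}. Our greedy argument follows the pattern of \citet{FNW}; see
\citet{CF} for a stochastic counterpart. The forms $\kappa/(1+\kappa)$ and
$1-e^{-\kappa}$ are familiar from submodular maximization with approximate oracles
\citep{GS}.

\textbf{Linear value functions.}
The backward recursion of Section~\ref{sec:prophet}, the lower bound in
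Lemma~\ref{lem:back}, and the resulting factor $1/2$ are due to \citet{RST} in the
setting of assortment optimization. We carry them over to probing, and observe
that the same recursion also gives the IID guarantee. The contraction used for
that step is the usual one for greedy allocation under IID arrivals
\citep{DJSW,KPV}.

\textbf{Optimizing the rounded value.}
Section~\ref{sec:vw} applies the method of \citet{FW} to the concave rounding
bound known from \citet{GW}. Optimizing the value after rounding, in place of a
linear relaxation, is an idea of \citet{DRY}.

\textbf{Unknown patience.}
\citet{PU} obtain $1/2-\epsilon$ for a pricing generalization of the
single-customer problem, using a mixed-integer relaxation and contention
resolution. Our argument in Section~\ref{sec:star} is the standard way to bound a
hitting probability of a Markov chain by counting visits.

\section{Problem Definition and Notation}\label{sec:prelim}

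There is a finite set $U$ of items, and customers $t=1,\dots,T$ arrive in order.
Customer $t$ has a type $v_t$ from a finite set $V$, revealed on arrival. A
customer of type $v$ who is offered item $u$ accepts independently with
probability $p_{uv}$. In that case $u$ is sold, we earn $w_{uv}\ge0$, and the
customer leaves. No item is offered twice to one customer. \emph{Vertex weights}
means that $w_{uv}=w_u$ for all $v$.

The type also determines when the customer gives up. This may happen after
$\theta_v$ offers, where the \emph{patience} $\theta_v$ is fixed or has a known
distribution, or with probability $r_{uv}$ after rejecting $u$. Given the types,
the hidden randomness of different customers is independent.

Under \emph{adversarial} arrivals the sequence of types is fixed but unknown.
Under \emph{non-stationary} (prophet) arrivals the types are independent, with
known probabilities $q_{tv}=\Pr[v_t=v]$ and known $T$. Arrivals are \emph{IID} if
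$q_{tv}$ does not depend on $t$.

The benchmark is the best algorithm that knows all types in advance but learns the
hidden randomness only by making offers. It may even switch back and forth between
customers. Let $M^*$ be its random set of matched pairs $(u,t)$, and $\OPT$ its
expected reward. An online algorithm with expected reward $\ALG$ is
\emph{$\gamma$-competitive} if $\ALG\ge\gamma\,\OPT$ on every instance.

\textbf{Policies.}
A \emph{policy} $\pi$ is a possibly randomized rule for dealing with one customer
when all items are available. It sells $u$ to type $v$ with probability
$p_{uv}(\pi)$. The only property of policies that we need is the following.
\begin{quote}
\emph{Deletion.} Any set of items can be deleted from a policy without decreasing
the sale probability of any other item.
\end{quote}
To see this, note that nothing is learned during an interaction except that it has
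not ended, so a policy is a distribution over lists. A list $(u_1,u_2,\dots)$
sells $u_k$ with probability
$p_{u_kv}\Pr[\theta_v\ge k]\prod_{j<k}(1-p_{u_jv})(1-r_{u_jv})$, and striking out
other entries cannot decrease this. Our theorems also cover the item-arrival model
of \citet{BGMS}, in which patience is measured in time. There, one simulates the
deleted items with private coins and idles whenever one of them would be offered.

\textbf{The black box.}
For $c\in\mathbb{R}^U_{\ge0}$, let $f_v(c)=\max_\pi\sum_u c_u\,p_{uv}(\pi)$. This
is the value of the single-customer, or \emph{star graph}, problem, and it is
nondecreasing in $c$. For $\kappa\in(0,1]$, a \emph{$\kappa$-approximate black box}
$\BB(v,c)$ returns a policy $\pi$ with
\begin{equation}\label{eq:bb}
\sum_u c_u\,p_{uv}(\pi)\ \ge\ \kappa f_v(c).
\end{equation}
For fixed patience, dynamic programming gives $\kappa=1$ \citep{PGR}. Under
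stochastic arrivals the black box also reports the numbers $p_{uv}(\pi)$, which
the original framework needs as LP coefficients. Nonnegative lower bounds that
satisfy \eqref{eq:bb} serve equally well in all our proofs.

We write $x^+=\max\{x,0\}$ and $\alpha(S)=\sum_{u\in S}\alpha_u$.

\subsection{Outline for the Rest of the Paper}
Section~\ref{sec:online} establishes the four guarantees, and
Section~\ref{sec:star} treats a single customer of unknown patience. Proofs not
given in those sections are in Appendix~\ref{sec:proofs}.

\section{Algorithms for Online Matching}\label{sec:online}

Throughout this section, $\BB$ is a $\kappa$-approximate black box.

\subsection{Adversarial Arrivals with Vertex Weights}\label{sec:adv}

We begin with the greedy algorithm of \citet{BGMS}.

\begin{algo}[Greedy]\label{alg:greedy}
When a customer arrives, run the black box on the star graph formed by that
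customer and the unsold items, with weights $w_u$.
\end{algo}

\begin{theorem}\label{thm:adv}
Algorithm~\ref{alg:greedy} is $\kappa/(1+\kappa)$-competitive for vertex weights
and adversarial arrivals.
\end{theorem}

\subsubsection{A price upper bound on $\OPT$.}
The following bound holds for edge weights and in every arrival model. Given
prices $\alpha\in\mathbb{R}^U_{\ge0}$, define the \emph{surplus} at time $t$ by
\[
D_t(\alpha)=\bE\Big[f_{v_t}\Big(\big((w_{uv_t}-\alpha_u)^+\big)_{u\in U}\Big)\Big],
\]
where the expectation is over the type $v_t$. Raising prices cannot increase
$D_t$.

\begin{lemma}\label{lem:price}
For any nonnegative vectors $c_v=(c_{uv})_{u\in U}$, $v\in V$,
\begin{equation}\label{eq:star}
\bE\sum_{(u,t)\in M^*}c_{uv_t}\ \le\ \sum_t\bE\,f_{v_t}(c_{v_t}).
\end{equation}
Consequently, for all prices $\alpha\ge0$,
\begin{equation}\label{eq:price}
\OPT\ \le\ \alpha(U)+\sum_t D_t(\alpha).
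\end{equation}
\end{lemma}

\subsubsection{Proof of Theorem~\ref{thm:adv}.}
Let $\alpha^t_u=w_u$ if greedy sells $u$ before time $t$, and $\alpha^t_u=0$
otherwise. Then $\alpha^t\le\alpha^{T+1}$, and $\alpha^{T+1}(U)$ is greedy's total
reward. By deletion, $D_t(\alpha^t)$ is the optimal value of the star graph that
greedy faces at time $t$. So, given the past, greedy earns at least
$\kappa D_t(\alpha^t)$ in expectation at that time. Applying \eqref{eq:price} to
each realization of $\alpha^{T+1}$ gives
\[
\ALG\ \ge\ \kappa\,\bE\sum_t D_t(\alpha^t)
\ \ge\ \kappa\,\bE\sum_t D_t(\alpha^{T+1})
\ \ge\ \kappa\,(\OPT-\ALG),
\]
which rearranges to the theorem.\qed

\medskip
The ratio is exact for this algorithm. Take items of weights $\kappa$ and $1$, a
first customer who accepts either, and a second who accepts only the former. The
black box may sell the former item first, earning $\kappa$ out of $1+\kappa$.

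\subsection{Non-stationary Arrivals with Edge Weights}\label{sec:prophet}

When the arrival distributions are known, we compute prices in advance by the
recursion of \citet{RST}. The price $\alpha^t_u$ is a reward that we can count on,
in expectation, from an item $u$ that is still unsold at time $t$.

\begin{algo}[Backward prices]\label{alg:back}
Set $\alpha^{T+1}=0$. For $t=T,\dots,1$, compute for all $u$ and $v$
\begin{equation}\label{eq:rec}
c^t_{uv}=(w_{uv}-\alpha^{t+1}_u)^+,\qquad
\pi_{tv}=\BB(v,c^t_v),\qquad
\alpha^t_u=\alpha^{t+1}_u+\sum_v q_{tv}\,p_{uv}(\pi_{tv})\,c^t_{uv}.
\end{equation}
Online, if customer $t$ has type $v$, follow $\pi_{tv}$ after deleting every item
$u$ that is sold or has $w_{uv}<\alpha^{t+1}_u$.
\end{algo}

The algorithm calls the black box $T|V|$ times.

\begin{theorem}\label{thm:prophet}
Algorithm~\ref{alg:back} is $\kappa/(1+\kappa)$-competitive for edge weights and
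non-stationary arrivals.
\end{theorem}

Write $A_t=\alpha^t(U)$. A telescoping sum shows that the algorithm earns its
initial prices.

\begin{lemma}\label{lem:back}
Algorithm~\ref{alg:back} satisfies $\ALG\ge A_1$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:prophet}]
Summing the price update in \eqref{eq:rec} over $u$ and using \eqref{eq:bb}, we
get
\begin{equation}\label{eq:step}
A_t-A_{t+1}\ \ge\ \kappa D_t(\alpha^{t+1}).
\end{equation}
Since $\alpha^{t+1}\le\alpha^1$, summing over $t$ and applying \eqref{eq:price}
gives $A_1\ge\kappa\sum_tD_t(\alpha^1)\ge\kappa(\OPT-A_1)$. Now use
Lemma~\ref{lem:back}.
\end{proof}

\subsection{Improvement for IID Arrivals}\label{sec:iid}

The same algorithm has a better ratio when the distributions are identical.

\begin{theorem}\label{thm:iid}
Algorithm~\ref{alg:back} is $(1-e^{-\kappa})$-competitive for edge weights and IID
arrivals.
\end{theorem}

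\begin{proof}
The functions $D_t$ now coincide, so \eqref{eq:price} says that
$D_t(\alpha^{t+1})\ge(\OPT-A_{t+1})/T$. By \eqref{eq:step},
\[
\OPT-A_t\ \le\ (1-\kappa/T)\,(\OPT-A_{t+1}).
\]
As $A_{T+1}=0$, we get $\OPT-A_1\le(1-\kappa/T)^T\,\OPT\le e^{-\kappa}\,\OPT$. Now
use Lemma~\ref{lem:back}.
\end{proof}

\subsection{Improvement for Vertex Weights}\label{sec:vw}

We return to non-stationary arrivals, now with vertex weights. A \emph{plan}
assigns a policy $\pi_v$ to each type. To \emph{follow} it is to use $\pi_{v_t}$
for customer $t$, with the sold items deleted. Its \emph{load} $y\in[0,T]^U$ is
given by $y_u=\sum_{t,v}q_{tv}\,p_{uv}(\pi_v)$, so a random mixture of plans has
the corresponding average load. Define
\[
\phi(z)=1-(1-z/T)^T,\qquad \Phi(y)=\sum_u w_u\,\phi(y_u).
\]
On $[0,T]$, the function $\phi$ is increasing, with $\phi(0)=0$ and
$-1\le\phi''\le0$.

\begin{lemma}\label{lem:plan}
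Following a plan with load $y$ earns at least $\Phi(y)$ in expectation. Moreover,
$w\cdot y\le T\cdot\OPT$.
\end{lemma}

We make $\Phi$ large by passing its gradient to the black box.

\begin{algo}[Averaging]\label{alg:avg}
Let $\eta=\kappa^2/(18T^3)$, and start from the plan that offers nothing. Repeat
the following $N=\lceil\eta^{-1}\ln\eta^{-1}\rceil$ times. Compute
$c=\nabla\Phi(y)$ at the current load $y$, and replace each $\pi_v$ by the policy
that uses $\BB(v,c)$ with probability $\eta$ and $\pi_v$ otherwise. Online, follow
the final plan.
\end{algo}

\begin{theorem}\label{thm:vw}
Algorithm~\ref{alg:avg} is $(1-e^{-\kappa})$-competitive for vertex weights and
non-stationary arrivals.
\end{theorem}

The proof is in Appendix~\ref{sec:proofs}. The value $\Phi(y)$ climbs to nearly
$\phi(\kappa)\,\OPT$, and the gap between $\phi(\kappa)$ and $1-e^{-\kappa}$ pays
for stopping after polynomially many rounds. In particular, $\kappa=1$ gives
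$1-1/e$ with no $\epsilon$ loss.

\begin{remark}
\citet{BGMS} state their Theorems~2--4 for a given feasible solution of their LP.
The same ratios follow here under that hypothesis too. Such a solution is a plan
with all loads at most $1$, so its value
$L=\sum_{t,u,v}q_{tv}p_{uv}(\pi_v)w_{uv}$ satisfies
\[
L\le\alpha(U)+\sum_t\widetilde D_t(\alpha),\qquad\text{where}\quad
\widetilde D_t(\alpha)=\sum_{u,v}q_{tv}\,p_{uv}(\pi_v)(w_{uv}-\alpha_u)^+.
\]
Put $\pi_{tv}=\pi_v$ in Algorithm~\ref{alg:back}. The proofs above, with
$(L,\widetilde D_t,1)$ in place of $(\OPT,D_t,\kappa)$, give $L/2$ in general and
$(1-1/e)L$ for IID arrivals. For vertex weights, Lemma~\ref{lem:plan} gives
$\Phi(y)\ge\phi(1)L\ge(1-1/e)L$.
\end{remark}

\section{Star Graphs with an Arbitrary Patience Distribution}\label{sec:star}

This section is not needed for Theorems~\ref{thm:adv}--\ref{thm:vw}; it supplies a
black box for them. Consider one customer and items $j=1,\dots,m$, with weights
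$w_j$ and acceptance probabilities $p_j$. The patience $\theta\in\{1,\dots,m\}$ has
a known distribution. Let $\rho_k=\Pr[\theta>k\mid\theta\ge k]$, taken to be $0$
when undefined. The algorithm of \citet{BGMS} solves the polynomial-size LP
\begin{equation}\label{eq:lp}
\begin{aligned}
\max_{x\ge0,\ s}\quad&\sum_j w_jp_j\sum_k x_{jk}\\
\text{subject to}\quad
&\sum_{\ell\ge k}x_{j\ell}\le s_k\quad\forall j,k,
\qquad\quad\sum_j x_{jk}\le s_k\quad\forall k,\\
&s_1=1,\qquad s_{k+1}=\rho_k\Big(s_k-\sum_jp_jx_{jk}\Big)\quad\forall k<m.
\end{aligned}
\end{equation}
This bounds the optimum. Indeed, extend an optimal list to all $m$ items, let
$s_k$ be the probability that it reaches step $k$, and let $x_{jk}$ be the
probability that it offers $j$ there.

\begin{algo}[\citealp{BGMS}]\label{alg:star}
Take an optimal solution of \eqref{eq:lp}. At step $k$, draw item $j$ with
probability $a_{jk}=x_{jk}/s_k$ (zero if $s_k=0$), and draw nothing with the
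remaining probability. If $j$ is drawn for the first time, offer it. If it was
drawn before, simulate an offer by stopping with probability $p_j$, with no
reward.
\end{algo}

\begin{theorem}[\citealp{BGMS}]\label{thm:star}
Algorithm~\ref{alg:star} earns in expectation at least half the value of
\eqref{eq:lp}. Hence it is a black box with $\kappa=1/2$.
\end{theorem}

The proof is in Appendix~\ref{sec:proofs}.

\appendix
\section{Deferred Proofs}\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:price}]
Fix $t$. Condition on all types, on the benchmark's own coins, and on the hidden
randomness of every customer other than $t$. The benchmark's offers to customer
$t$ now depend only on what it has observed of that customer, so they form a
policy. The conditional expected $c$-weight of its sale to $t$ is therefore at
most $f_{v_t}(c_{v_t})$. Taking expectations and summing over $t$ gives
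\eqref{eq:star}.

For \eqref{eq:price}, take $c_{uv}=(w_{uv}-\alpha_u)^+$ and sum
$w_{uv_t}\le\alpha_u+c_{uv_t}$ over $(u,t)\in M^*$. Each item occurs at most once,
so the prices contribute at most $\alpha(U)$, and \eqref{eq:star} bounds the
expectation of the rest.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:back}]
Let $R_t$ be the set of unsold items when customer $t$ arrives, and $W_t$ the
reward from that customer. The quantity $W_t+\alpha^{t+1}(R_{t+1})$ equals
$\alpha^{t+1}(R_t)+c^t_{uv_t}$ if item $u$ is sold at time $t$, and
$\alpha^{t+1}(R_t)$ if nothing is sold. The type $v_t$ is independent of $R_t$.
Given $R_t$ and $v_t=v$, each $u\in R_t$ with $c^t_{uv}>0$ is sold with
probability at least $p_{uv}(\pi_{tv})$, by deletion. Hence
\[
\bE\big[W_t+\alpha^{t+1}(R_{t+1})\mid R_t\big]
\ \ge\ \alpha^{t+1}(R_t)+\sum_{u\in R_t}\sum_vq_{tv}\,p_{uv}(\pi_{tv})\,c^t_{uv}
\ =\ \alpha^t(R_t).
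\]
Take expectations and sum over $t$, using $R_1=U$ and $\alpha^{T+1}=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:plan}]
Let $b_{tu}=\sum_vq_{tv}\,p_{uv}(\pi_v)$, so that $y_u=\sum_tb_{tu}$. After any
history in which $u$ is unsold, customer $t$ buys it with probability at least
$b_{tu}$, by deletion. So $u$ is never sold with probability at most
$\prod_t(1-b_{tu})\le(1-y_u/T)^T$, by the AM--GM inequality. This proves the first
claim. The benchmark could serve customer $t$ alone, so
$\sum_uw_ub_{tu}\le\OPT$. Summing over $t$ proves the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vw}]
Let $y^*_u\in[0,1]$ be the probability that the benchmark sells $u$, so that
$w\cdot y^*=\OPT$. Consider a round with load $y$ and $c=\nabla\Phi(y)\ge0$, and
let $d$ be the load of the plan $(\BB(v,c))_{v\in V}$. By \eqref{eq:bb} and
\eqref{eq:star}, $c\cdot d\ge\kappa\,c\cdot y^*$. Concavity, used twice, gives
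\[
c\cdot(d-y)\ \ge\ c\cdot(\kappa y^*-y)\ \ge\ \Phi(\kappa y^*)-\Phi(y)
\ \ge\ \phi(\kappa)\,\OPT-\Phi(y),
\]
where the last step is $\phi(\kappa y^*_u)\ge y^*_u\,\phi(\kappa)$. By
Lemma~\ref{lem:plan},
$\sum_uw_u(d_u-y_u)^2\le T\,w\cdot(d+y)\le2T^2\,\OPT$. The new load is
$y'=y+\eta(d-y)$, so Taylor's theorem with $\phi''\ge-1$ yields
\[
\Phi(y')\ \ge\ \Phi(y)+\eta\,c\cdot(d-y)-\eta^2T^2\,\OPT
\ \ge\ (1-\eta)\,\Phi(y)+\eta\,\big(\phi(\kappa)-\eta T^2\big)\OPT.
\]
We start from $\Phi(0)=0$, and $(1-\eta)^N\le\eta$. The final load therefore
satisfies
\[
\Phi(y)\ \ge\ \big(1-(1-\eta)^N\big)\big(\phi(\kappa)-\eta T^2\big)\OPT
\ \ge\ \big(\phi(\kappa)-2\eta T^2\big)\OPT
\ =\ \Big(\phi(\kappa)-\frac{\kappa^2}{9T}\Big)\OPT.
\]
Finally, $1-x\le e^{-x-x^2/2}$ on $[0,1]$ and $e^{-x}\le1-2x/3$ on $[0,1/2]$, so
\[
1-\phi(\kappa)\ \le\ e^{-\kappa}e^{-\kappa^2/(2T)}
\ \le\ e^{-\kappa}\Big(1-\frac{\kappa^2}{3T}\Big)
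\ \le\ e^{-\kappa}-\frac{\kappa^2}{9T}.
\]
By Lemma~\ref{lem:plan}, $\ALG\ge\Phi(y)\ge(1-e^{-\kappa})\,\OPT$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:star}]
Count every step against the customer's patience, including empty and simulated
ones. This can only lower each sale probability. By induction on $k$, the process
then reaches step $k$ with probability $s_k$ and draws $j$ there with probability
$x_{jk}$. So the number $N_j$ of draws of $j$ has mean $\sum_kx_{jk}$.

A draw of item $i$ ends the process with probability $p_i$ whether the offer is
real or simulated. Hence, given that step $k+1$ is reached, the later draws are
independent of the earlier ones. The expected number of later draws of $j$ is then
$\sum_{\ell>k}x_{j\ell}/s_{k+1}$, which is at most $1$ by the first constraint of
\eqref{eq:lp}. Conditioning on the step $k$ at which $j$ is first drawn, we get
$\bE[N_j\mid N_j\ge1]\le2$. Thus
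\[
\Pr[j\text{ is offered}]=\Pr[N_j\ge1]\ \ge\ \tfrac12\,\bE N_j
=\tfrac12\sum_kx_{jk}.
\]
Multiplying by $w_jp_j$ and summing over $j$ proves the bound. As a black box, the
algorithm reports the lower bounds
\[
p_j\Pr[N_j\ge1]
=p_j\sum_ka_{jk}\prod_{\ell<k}\rho_\ell\Big(1-a_{j\ell}-\sum_{i\ne j}a_{i\ell}\,p_i\Big),
\]
which we have just shown to satisfy \eqref{eq:bb} with $\kappa=1/2$.
\end{proof}

\end{document}
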